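\documentclass[11pt, oneside, reqno]{amsart}
\usepackage[margin=.95in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\Neq}{N^{=}}
\newcommand{\Nne}{N^{\neq}}

\title[Commuting symmetrized shuffling operators]{Commuting symmetrized shuffling operators and\\ left regular bands of groups}
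\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reiner, Saliola and Welker attached a symmetrized shuffling operator $\nu_\lambda$ to each partition $\lambda$ of $n$. They found two commuting families of these operators and conjectured that no other pair commutes, apart from trivial cases. We prove this conjecture for all $n$. The proof combines idempotents from the left regular band of set compositions with idempotents from group algebras, and detects every noncommuting pair on functions of the positions of two cards. We also show that the same classification holds in the wreath product $\sym_n[G]$ for every finite group $G$, and that the operators indexed by hooks have integer eigenvalues there.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines which of the \defn{symmetrized shuffling operators} of Reiner, Saliola and Welker \cite{RSW} commute. An \defn{order} of a deck of $n$ cards is a word in which each element of $[n]=\{1,\dots,n\}$ occurs once. For a partition $\lambda$ of $n$, the operator $\nu_\lambda$ is the symmetric matrix, indexed by orders, with entries
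\[
\nu_\lambda(c,c')=\#\{\text{set partitions $X$ of $[n]$ of type $\lambda$ such that $c$ and $c'$ agree on each block of $X$}\}.
\]
After rescaling, it describes the following shuffle: deal the cards at random into piles of sizes $\lambda_1,\lambda_2,\dots$, keeping their relative order, and interleave the piles uniformly at random. The partition $(n-1,1)$ gives the \defn{random-to-random shuffle}. The operator $\nu_{(n)}$ is the identity and $\nu_{(1^n)}$ is the all-ones matrix, so these two commute with every $\nu_\lambda$.

\subsection*{Commuting families}
Two commuting families were discovered in \cite{RSW}.
\begin{enumerate}
\item \emph{The hooks $\lambda=(k,1^{n-k})$.} The spectrum of random-to-random was later found by Dieker and Saliola \cite{DS}, and that of the whole family by Lafreni\`ere \cite{Laf}. Hecke algebra deformations are studied in \cite{ABCCL,BCGS}.
\item \emph{The partitions $\lambda=(2^k,1^{n-2k})$.} These were analyzed in \cite{RSW} by means of a Gelfand model of the symmetric group $\sym_n$.
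\end{enumerate}
The following conjecture appears in the abstract and the introduction of \cite{RSW}.

\begin{conj}[Reiner--Saliola--Welker]
Let $\lambda\ne\gamma$ be partitions of $n$, both different from $(n)$ and $(1^n)$. Then $\nu_\lambda$ and $\nu_\gamma$ commute if and only if $\lambda$ and $\gamma$ are both hooks or both have all parts at most $2$.
\end{conj}

The later work cited above concerns the first family. We know of no result on the ``only if'' direction beyond the computer verification for small $n$ in \cite{RSW}. Our main result proves it in a stronger form.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro}
The conjecture holds for all $n$. Every pair that it predicts not to commute already fails to commute on the $n(n-1)$-dimensional space of functions of the positions of cards $1$ and $2$.
\end{theorem}

A companion conjecture in \cite{RSW} says that the two families also contain all the $\nu_\lambda$ with integer spectrum. We do not settle that statement.

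\subsection*{Connections to left regular bands of groups}
Our use of idempotents resembles a construction of Bastidas, Brauner and Saliola \cite{BBS}. To decompose the algebra of a left regular band of groups, they multiply the idempotents of the underlying band, constructed by Saliola \cite{Sal07,Sal09}, with idempotents of group algebras. The $\nu_\lambda$ do not lie in the algebra of the band, but products of this kind still separate their terms.

We use a band idempotent that annihilates every term of $\nu_\lambda$ in which cards $1$ and $2$ go to different piles, and a group idempotent that forgets the labels of the other cards. After applying the second, the terms that keep the two cards together commute with one another. A commutation relation therefore leaves only a cross term, which the band idempotent must annihilate. We test this condition with orthogonal polynomials on a triangle.

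The method extends to decks in which each card carries a color from a finite group $G$, where Hsiao's left regular band of groups \cite{Hsiao} acts. The operator $\nu_\lambda^G$ shuffles as above, and also multiplies the colors in each pile by a common random element of $G$ (see Section~\ref{ss:hsiao}).

\begin{theorem}[Theorem~\ref{thm:wreath}]
For every finite group $G$, the operators $\nu^G_\lambda$ and $\nu^G_\gamma$ commute if and only if $\nu_\lambda$ and $\nu_\gamma$ do. If $\lambda$ is a hook, then $\nu_\lambda^G$ has integer eigenvalues.
\end{theorem}

\subsection*{Summary of the remainder of the paper}
\begin{itemize}
\item Section~\ref{sec:background} writes the operators as sums of projections and recalls the band idempotents.
\item Section~\ref{sec:idem} derives an obstruction to commutation (Proposition~\ref{prop:obstruction}).
\item Section~\ref{sec:model} translates the obstruction into a statement about piecewise polynomials.
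\item Section~\ref{sec:noncomm} solves the resulting equations and proves Theorem~\ref{thm:intro}.
\item Section~\ref{sec:wreath} treats wreath products. It includes proofs that the two families commute.
\end{itemize}

\section{Background on shuffling operators}\label{sec:background}

\subsection{Projections}
Assume $n\geq2$. Let $V$ be the space of real functions on orders, with the inner product of the uniform measure. For a set partition $X$ of $[n]$, let $V_X$ consist of the functions that depend only on the orders induced on the blocks of $X$. The orthogonal projection $P_X$ onto $V_X$ is the conditional expectation given these induced orders, and
\begin{equation}\label{eq:nu}
\nu_\lambda=\frac{n!}{\prod_i\lambda_i!}\sum_{X\text{ of type }\lambda}P_X .
\end{equation}
Let $N_\lambda$ be the average of $P_X$ over all $X$ of type $\lambda$. It is a positive multiple of $\nu_\lambda$. We write $\ell(\lambda)$ for the number of parts of $\lambda$ and $m_j(\lambda)$ for the number of parts equal to $j$.

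We realize a uniform random order by sorting independent variables $u_1,\dots,u_n$, each uniform on $[-1,1]$. This device, together with Legendre polynomials, is familiar from the study of permutation patterns; see Even-Zohar \cite{EZ}.

\subsection{The band of set compositions}
Let $\Sigma_n$ be the left regular band of set compositions of $[n]$, and let $\supp(F)$ be the set partition underlying $F\in\Sigma_n$. The order $F\cdot c$ lists the blocks of $F$ from left to right, each arranged as in $c$. This gives a right action of $\R\Sigma_n$ on $V$, by $(fF)(c)=f(F\cdot c)$. If $\supp(F)=X$, then $F$ maps $V$ into $V_X$ and fixes $V_X$ pointwise.

We need the idempotents attached to the uniform section of $\supp$. Below, every set partition is considered to refine itself.

\begin{theorem}[{\cite{Sal07,Sal09}; see \cite[\S2.4, \S5.3]{BBS}}]\label{thm:saliola}
There are orthogonal idempotents $\ee_Y\in\R\Sigma_n$, indexed by the set partitions $Y$ of $[n]$ and summing to $1$, such that:
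\begin{enumerate}
\item $\ee_Y F=\ee_Y$ if $\supp(F)=Y$;
\item $F\ee_Y=0$ unless $Y$ refines $\supp(F)$;
\item relabeling by $w\in\sym_n$ sends $\ee_Y$ to $\ee_{wY}$.
\end{enumerate}
\end{theorem}

\subsection{Colored decks}\label{ss:hsiao}
Let $G$ be a finite group. A \defn{colored order} is a pair $(c,g)$, where $c$ is an order and $g\in G^n$ records the color of each card. Colored orders are in bijection with the wreath product $\sym_n[G]$. Define $\nu_\lambda^G\big((c,g),(c',g')\big)$ to be the number of $X$ of type $\lambda$ such that, on each block $B$ of $X$, the orders $c$ and $c'$ agree and $g_i^{-1}g'_i$ does not depend on $i\in B$.

For $B\subseteq[n]$, let $E_B$ be the operator on functions on $G^n$ that averages over multiplying all colors in $B$ on the right by a common element. Set $E_X=\prod_{B\in X}E_B$. Then
\begin{equation}\label{eq:nuG}
\nu^G_\lambda=|G|^{\ell(\lambda)}\frac{n!}{\prod_i\lambda_i!}\sum_{X\text{ of type }\lambda}P_X\otimes E_X .
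\end{equation}

\begin{remark}
Hsiao's semigroup $\Sigma_n[G]$ consists of set compositions with blocks labeled by elements of $G$, and it acts on colored orders. Let $M$ be the matrix of the sum of its elements with block sizes $(\lambda_1,\lambda_2,\dots)$. Then $M^{\mathsf T}M$ is a positive multiple of $\nu_\lambda^G$. For trivial $G$ this factorization is in \cite{RSW}.
\end{remark}

\section{Idempotents adapted to two cards}\label{sec:idem}

Say that a set partition \defn{separates} if $1$ and $2$ lie in different blocks. Define
\[
\ee:=\sum_{Y\text{ does not separate}}\ee_Y\ \in\ \R\Sigma_n .
\]
Let $\mathsf{E}$ be the operator on $V$ that averages over all relabelings of the cards $3,\dots,n$. Its image $T$ is the space of functions of the positions of cards $1$ and $2$. By Theorem~\ref{thm:saliola}(3), the idempotents $\mathsf E$ and $\ee$ commute. Hence
\[
T^{\neq}:=\{f\in T: f\ee=0\}
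\]
is the image of the product of the group idempotent $\mathsf E$ and the band idempotent $1-\ee$.

\begin{lemma}\label{lem:kernel}
The kernel of $\ee$ on $V$ is the sum of the spaces $V_X$ over all separating $X$.
\end{lemma}

\begin{proof}
Every refinement of a separating $X$ separates. Thus $F\ee=0$ when $\supp(F)=X$, by Theorem~\ref{thm:saliola}(2), and $V_X\ee=VF\ee=0$. Conversely, the kernel is the sum of the spaces $V\ee_Y$ over separating $Y$, and $V\ee_Y\subseteq V_Y$ by Theorem~\ref{thm:saliola}(1).
\end{proof}

Write $N_\lambda=\Neq_\lambda+\Nne_\lambda$, where $\Nne_\lambda$ collects the terms with $X$ separating. Both summands commute with relabelings of $3,\dots,n$, so both preserve $T$.

\begin{prop}\label{prop:obstruction}
If $N_\lambda$ and $N_\gamma$ commute on $T$, then the operator
\[
[\Neq_\lambda,\Neq_\gamma]+\Neq_\lambda\Nne_\gamma-\Neq_\gamma\Nne_\lambda
\]
maps $T$ into $T^{\neq}$.
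\end{prop}

\begin{proof}
This operator equals $[N_\lambda,N_\gamma]-\Nne_\lambda N_\gamma+\Nne_\gamma N_\lambda$. By Lemma~\ref{lem:kernel}, both $\Nne_\lambda$ and $\Nne_\gamma$ map $T$ into $T^{\neq}$.
\end{proof}

\section{A polynomial model}\label{sec:model}

\subsection{Piecewise polynomials}
Write $(u,v)=(u_1,u_2)$. The diagonal cuts the square $[-1,1]^2$ into the triangles $\Delta^+=\{u<v\}$ and $\Delta^-=\{u>v\}$. Let $\PP_d$ be the space of functions $\varphi$ that agree on $\Delta^\pm$ with polynomials $\varphi^\pm$ of degree at most $d$. Let $\HH_d$ be the orthogonal complement of $\PP_{d-1}$ in $\PP_d$ for the uniform measure, where $\PP_{-1}=0$. The \defn{jump} of $\varphi$ is the polynomial
\[
J(\varphi):=\varphi^+-\varphi^- .
\]

For $f\in V$ and $\varphi\in\PP_d$, define
\[
\Phi f:=\EE[f\mid u,v]\qquad\text{and}\qquad\Phi^*\varphi:=\EE[\varphi(u,v)\mid\text{the order of }[n]]\in T .
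\]
The indicator function of a pair of positions is sent by $\Phi$ to a Bernstein basis polynomial of degree $n-2$ on one triangle, extended by zero. So $\Phi$ restricts to an isomorphism $T\to\PP_{n-2}$, whose inverse we denote by $\Phi^{-1}$.

\begin{lemma}\label{lem:jumpzero}
If $f\in T^{\neq}$, then $J(\Phi f)=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:kernel}, $f$ is a sum of products $\prod_{B\in X}f_B$, where $X$ separates and $f_B$ depends only on the order of $B$. The blocks are independent, so $\Phi$ sends such a product to a polynomial in $u$ times a polynomial in $v$.
\end{proof}

\subsection{The operators in coordinates}
For $k\geq2$, let $K_k$ be the operator that conditions a function of $(u,v)$ on the order of $u_1,\dots,u_k$, and then conditions the result on $(u,v)$. For $k\geq1$, let $L_k$ be the analogous operator on functions of $u_1$ alone. Both are self-adjoint. They are Bernstein--Durrmeyer operators, whose eigenvalues were found by Derriennic \cite{Der}. We include the short computation.

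Let $p_a$ be the monic Legendre polynomial of degree $a$. With the usual notation for falling and rising factorials, set
\[
w_k(d):=\frac{k^{\underline{d+1}}}{(k+1)^{\overline d}}=\frac{k(k-1)\cdots(k-d)}{(k+1)\cdots(k+d)} .
\]
Thus $w_k(d)>0$ for $0\le d<k$, and $w_k(d)=0$ for $d\ge k$.

\begin{lemma}\label{lem:eigen}
The operator $k(k-1)K_k$ acts on $\HH_d$ as the scalar $(k-1-d)\,w_k(d)$. Moreover, $kL_kp_a=w_k(a)\,p_a$.
\end{lemma}

\begin{proof}
The operator $K_k$ acts on each triangle separately. Fix a triangle. The points $u,v$ cut $[-1,1]$ into three intervals. Let $y=(y_0,y_1,y_2)$ be their relative lengths, and let $\alpha_i$ count the points $u_3,\dots,u_k$ in the $i$th interval. Given the order, $y$ has the Dirichlet distribution with parameters $\alpha_i+1$. Given $y$, the vector $\alpha$ is multinomial. For an exponent vector $r$ with sum $d$, we therefore have
\[
\EE[y^r\mid\text{order}]=\frac{\prod_i(\alpha_i+1)^{\overline{r_i}}}{(k+1)^{\overline d}}
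\qquad\text{and}\qquad
\EE\Big[\prod_i\alpha_i^{\underline{r_i}}\,\Big|\,y\Big]=(k-2)^{\underline d}\,y^r .
\]
So $K_k$ preserves each $\PP_d$ and acts on $\PP_d/\PP_{d-1}$ as $(k-2)^{\underline d}/(k+1)^{\overline d}$. Being self-adjoint, it acts on $\HH_d$ as this scalar. The same argument with two intervals gives the eigenvalue $(k-1)^{\underline a}/(k+1)^{\overline a}$ of $L_k$ on $p_a$.
\end{proof}

Two sequences attached to $\lambda$ will control the problem:
\begin{equation}\label{eq:xb}
x_\lambda(d):=\sum_i(n-\lambda_i)\,w_{\lambda_i}(d)
\qquad\text{and}\qquad
b_\lambda(a):=\sum_{i\ne j}w_{\lambda_i}(a)\,w_{\lambda_j}(1).
\end{equation}
Let $A$ be the restriction of $n(n-1)K_n$ to $\PP_{n-2}$. It is invertible by Lemma~\ref{lem:eigen}.

\begin{prop}\label{prop:model}
Let $\lambda$ be a partition of $n$.
\begin{enumerate}
\item The operator $\Phi\Neq_\lambda\Phi^{-1}$ acts on each $\HH_d$, for $0\le d\le n-2$, as a scalar $\sigma_\lambda(d)$.
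\item For $1\le d\le n-2$ we have $\sigma_\lambda(d-1)-\sigma_\lambda(d)=c_d\,x_\lambda(d)$, where $c_d>0$ does not depend on $\lambda$.
\item If $1\le a\le n-3$ and $\psi=p_a(u)\,v$, then $\Phi\Nne_\lambda\Phi^{-1}A\psi=b_\lambda(a)\,\psi$.
\end{enumerate}
\end{prop}

\begin{proof}
The function $P_X\Phi^*\varphi$ is the conditional expectation of $\varphi(u,v)$ given the orders of the blocks of $X$. The blocks are independent. So $\Phi P_X\Phi^*=K_k$ if $1$ and $2$ lie in a common block of size $k$, and $\Phi P_X\Phi^*=L_k\otimes L_l$ if they lie in different blocks of sizes $k$ and $l$. In particular $\Phi\Phi^*=K_n$, so $\Phi^{-1}A=n(n-1)\Phi^*$ on $\PP_{n-2}$. Averaging over $X$ gives
\[
\Phi\Neq_\lambda\Phi^{-1}A=\sum_{i:\,\lambda_i\geq2}\lambda_i(\lambda_i-1)K_{\lambda_i},
\qquad
\Phi\Nne_\lambda\Phi^{-1}A=\sum_{i\ne j}\lambda_iL_{\lambda_i}\otimes\lambda_jL_{\lambda_j}.
\]
Since $p_1(v)=v$, Lemma~\ref{lem:eigen} gives (3). It also gives (1), with
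\[
\sigma_\lambda(d)=\sum_i\frac{(\lambda_i-1-d)\,w_{\lambda_i}(d)}{(n-1-d)\,w_n(d)} ,
\]
where parts of size $1$ contribute zero. The identity $(k-d)w_k(d-1)=(k+d)w_k(d)$ shows that
\[
\sigma_\lambda(d-1)=\sum_i\frac{(\lambda_i+d)\,w_{\lambda_i}(d)}{(n+d)\,w_n(d)} .
\]
Finally, $(k+d)(n-1-d)-(k-1-d)(n+d)=(2d+1)(n-k)$. This proves (2), with
\[
c_d=\frac{2d+1}{(n+d)(n-1-d)\,w_n(d)} .\qedhere
\]
\end{proof}

\begin{example}
Take $n=4$, $\lambda=(2,2)$ and $\gamma=(3,1)$. The function $\psi=uv$ lies in $\HH_1\oplus\HH_2$, and its component in $\HH_1$ is $\psi_1=-\frac35\big(|u-v|-\frac23\big)$. We have $b_\lambda(1)=\frac89$, $b_\gamma(1)=0$, $\sigma_\gamma(1)=\frac5{16}$ and $\sigma_\gamma(2)=0$. In coordinates, the operator of Proposition~\ref{prop:obstruction} therefore sends $A\psi$ to $-\frac5{18}\psi_1$. This function has a nonzero jump, so $\nu_{(2,2)}$ and $\nu_{(3,1)}$ do not commute.
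\end{example}

\subsection{Jumps of orthogonal components}
The next lemma generalizes the computation in the example.

\begin{lemma}\label{lem:jump}
Let $a\ge1$, and write $\psi=p_a(u)\,v=\sum_{d=0}^{a+1}\psi_d$ with $\psi_d\in\HH_d$. Suppose that real numbers $t(d)$ satisfy $\sum_d t(d)J(\psi_d)=0$, and put $\delta(d)=t(d-1)-t(d)$. Then:
\begin{enumerate}
\item $\delta(a+1)=0$;
\item if $a\ge3$, then $\delta(a)=\delta(a-1)=0$;
\item if $a=2$, then $\theta_1\delta(1)+\theta_2\delta(2)=0$ for some absolute constants $\theta_1,\theta_2>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{The components.} We use the classical orthogonal polynomials on a triangle (see \cite{DX}). Let $Q_m$ and $R_m$ be the monic Jacobi polynomials on $[-1,1]$ for the weights $1-u$ and $(1-u)^3$. They begin
\begin{equation}\label{eq:jacobi}
Q_m=u^m+\frac{m}{2m+1}u^{m-1}+\cdots,\qquad R_m=u^m+\frac{3m}{2m+3}u^{m-1}+\cdots .
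\end{equation}
Put $\bar v=v-\frac u2$ and $z=\bar v-\frac12$. The integral $\int_u^1z^j\,dv$ vanishes for odd $j$, and is a multiple of $(1-u)^{j+1}$ for even $j$. Hence both $Q_d(u)$ and $zR_{d-1}(u)$ are orthogonal on $\Delta^+$ to all polynomials of degree less than $d$.

Now $\psi=\frac{1+u}2p_a+zp_a$. Expanding $\frac{1+u}2p_a=\sum_m\xi_mQ_m$ and $p_a=\sum_m\eta_mR_m$, we obtain
\begin{equation}\label{eq:components}
\psi_d^+=\xi_d\,Q_d+\eta_{d-1}\,zR_{d-1},
\end{equation}
where terms with a negative index are omitted. The numbers $\xi_m$ and $\eta_m$ are positive multiples of $\int p_a(1-u^2)Q_m\,du$ and $\int p_a(1-u)^3R_m\,du$. For a polynomial $q$ of degree at most $a+1$, the integral $\int p_aq\,du$ has the sign of the coefficient of $u^a$ in $q$. It follows that $\psi_d=0$ for $d<a-2$. It also follows, using \eqref{eq:jacobi}, that
\begin{equation}\label{eq:signs}
\xi_{a-2}<0,\quad\xi_{a-1}<0,\quad\eta_{a-2}>0\quad\text{for }a\ge2,\qquad\text{and}\qquad\eta_{a-3}<0\quad\text{for }a\ge3.
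\end{equation}
Indeed, the four relevant coefficients are $-1$, $-\frac{a-1}{2a-1}$, $\frac{3(a+1)}{2a-1}$ and $-1$.

\medskip
\noindent\textbf{The jumps.} The map $(u,v)\mapsto(-u,-v)$ exchanges the triangles, preserves each $\HH_d$, and multiplies $\psi$ by $(-1)^{a+1}$. So $J(\psi_d)$ is twice the sum of those homogeneous parts of $\psi_d^+$ whose degree is congruent to $a$ modulo $2$. Since $J(\psi)=0$, summation by parts turns the hypothesis into
\begin{equation}\label{eq:abel}
\sum_{d=1}^{a+1}\delta(d)\,J(\psi_0+\dots+\psi_{d-1})=0 .
\end{equation}

Only the term $d=a+1$ can have degree $a$, and it equals $-\delta(a+1)J(\psi_{a+1})$. As $\eta_a=1$, the coefficient of $u^{a-1}v$ in $\psi_{a+1}^+$ is $\frac{3a}{2a+3}\neq0$. This proves (1).

For $a\geq2$, equation \eqref{eq:abel} now reads
\[
\big(\delta(a)+\delta(a-1)\big)J(\psi_{a-2})+\delta(a)J(\psi_{a-1})=0 .
\]
By \eqref{eq:jacobi} and \eqref{eq:components}, the homogeneous parts of degree $a-2$ of $\psi^+_{a-2}$ and $\psi^+_{a-1}$ are
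\[
\xi_{a-2}\,u^{a-2}+\eta_{a-3}\,\bar vu^{a-3}
\qquad\text{and}\qquad
\Big(\frac{a-1}{2a-1}\xi_{a-1}-\frac12\eta_{a-2}\Big)u^{a-2}+\frac{3(a-2)}{2a-1}\eta_{a-2}\,\bar vu^{a-3}.
\]
If $a\ge3$, then by \eqref{eq:signs} their coefficients in the basis $u^{a-2},\bar vu^{a-3}$ have signs $(-,-)$ and $(-,+)$. They are thus linearly independent, which proves (2). If $a=2$, both are negative constants, which proves (3).
\end{proof}

\section{Noncommuting pairs}\label{sec:noncomm}

Given partitions $\lambda$ and $\gamma$ of $n$, set
\[
D(a,d):=b_\gamma(a)\,x_\lambda(d)-b_\lambda(a)\,x_\gamma(d).
\]

\begin{prop}\label{prop:equations}
Suppose that $N_\lambda$ and $N_\gamma$ commute on $T$, and let $1\le a\le n-3$. Then:
\begin{enumerate}
\item $D(a,a+1)=0$;
\item if $a\ge3$, then $D(a,a)=D(a,a-1)=0$;
\item if $a=2$, then a linear combination of $D(2,1)$ and $D(2,2)$ with positive coefficients vanishes.
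\end{enumerate}
\end{prop}

\begin{proof}
Apply the operator of Proposition~\ref{prop:obstruction} to $\Phi^{-1}A\psi$, where $\psi=p_a(u)\,v$. By Proposition~\ref{prop:model}(1), the commutator $[\Neq_\lambda,\Neq_\gamma]$ vanishes on $T$. By Proposition~\ref{prop:model}(3), the result is therefore sent by $\Phi$ to
\[
\sum_dt(d)\,\psi_d,\qquad\text{where}\quad t(d)=b_\gamma(a)\,\sigma_\lambda(d)-b_\lambda(a)\,\sigma_\gamma(d).
\]
This function has zero jump by Lemma~\ref{lem:jumpzero}. Proposition~\ref{prop:model}(2) gives $t(d-1)-t(d)=c_dD(a,d)$, so the claims follow from Lemma~\ref{lem:jump}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\lambda$ and $\gamma$ be partitions of $n$, both different from $(n)$ and $(1^n)$. If $\nu_\lambda$ and $\nu_\gamma$ commute on $T$, then $\lambda=\gamma$, or both are hooks, or both have all parts at most $2$.
\end{theorem}

\begin{proof}
Since $\lambda\neq(n)$, the number $x_\lambda(d)$ is positive for $d<\lambda_1$ and zero otherwise. For $a\geq1$, the number $b_\lambda(a)$ is positive if $\lambda_2\ge2$ and $a<\lambda_1$, and is zero otherwise. The same holds for $\gamma$.

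Suppose first that each of $\lambda,\gamma$ is a hook or has all parts at most $2$. If they do not lie in a common family, we may assume that $\lambda_1=\lambda_2=2$ and that $\gamma$ is a hook with $\gamma_1\ge3$. Then $n\geq4$ and $D(1,2)=-b_\lambda(1)x_\gamma(2)<0$, contrary to Proposition~\ref{prop:equations}(1).

Otherwise we may assume that $k:=\lambda_1\ge3$ and $\lambda_2\ge2$, and we will show that $\gamma=\lambda$. As $k\le n-2$, Proposition~\ref{prop:equations} applies to all $1\le a\le k-1$, and $b_\lambda(a)>0$ in this range. Put $\rho=b_\gamma(1)/b_\lambda(1)\ge0$.

\medskip
\noindent\textbf{Parts of size at least three.} The equation $D(k-1,k)=0$ gives $x_\gamma(k)=0$, so $\gamma_1\le k$. The equation $D(1,2)=0$ gives $x_\gamma(2)=\rho\,x_\lambda(2)$. For $3\le a\le k-1$, Proposition~\ref{prop:equations}(2) gives
\[
\frac{x_\gamma(a)}{x_\lambda(a)}=\frac{b_\gamma(a)}{b_\lambda(a)}=\frac{x_\gamma(a-1)}{x_\lambda(a-1)} .
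\]
Thus $x_\gamma(d)=\rho\,x_\lambda(d)$ for all $d\ge2$. We have $x_\lambda(d)=\sum_{j>d}(n-j)w_j(d)\,m_j(\lambda)$, and the coefficients are positive for $j\le k$. Descending induction on $j$ therefore yields
\begin{equation}\label{eq:mult}
m_j(\gamma)=\rho\,m_j(\lambda)\qquad\text{for all }j\ge3 .
\end{equation}

\medskip
\noindent\textbf{Parts of size two.} Put $W_\lambda=\sum_iw_{\lambda_i}(1)$ and $\omega=w_2(1)=\frac23$. Then $W_\lambda>\omega$ and $W_\gamma>0$. From \eqref{eq:xb},
\begin{align*}
b_\lambda(1)&=W_\lambda(W_\lambda-\omega)-\sum_{j\ge3}m_j(\lambda)\,w_j(1)\big(w_j(1)-\omega\big),\\
b_\lambda(2)&=\sum_{j\ge3}m_j(\lambda)\,w_j(2)\big(W_\lambda-w_j(1)\big),\\
x_\lambda(1)&=(n-2)W_\lambda-\sum_{j\ge3}m_j(\lambda)\,(j-2)\,w_j(1),
\end{align*}
and likewise for $\gamma$. The first formula, \eqref{eq:mult} and the definition of $\rho$ give
\begin{equation}\label{eq:W}
W_\gamma(W_\gamma-\omega)=\rho\,W_\lambda(W_\lambda-\omega).
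\end{equation}
The other two formulas then give
\begin{align*}
b_\gamma(2)-\rho\,b_\lambda(2)&=\rho\,(W_\gamma-W_\lambda)\sum_{j\ge3}m_j(\lambda)\,w_j(2),\\
x_\gamma(1)-\rho\,x_\lambda(1)&=(n-2)(W_\gamma-\rho W_\lambda)=-\frac{(n-2)W_\gamma}{W_\lambda-\omega}\,(W_\gamma-W_\lambda).
\end{align*}
On the other hand,
\begin{align*}
D(2,2)&=\big(b_\gamma(2)-\rho\,b_\lambda(2)\big)x_\lambda(2),\\
D(2,1)&=\big(b_\gamma(2)-\rho\,b_\lambda(2)\big)x_\lambda(1)-b_\lambda(2)\big(x_\gamma(1)-\rho\,x_\lambda(1)\big).
\end{align*}
So $D(2,2)$ is a nonnegative multiple of $W_\gamma-W_\lambda$, and $D(2,1)$ is a positive multiple of it. Proposition~\ref{prop:equations}(3) forces $W_\gamma=W_\lambda$, and \eqref{eq:W} then gives $\rho=1$. By \eqref{eq:mult}, the two partitions have the same parts of size at least $3$. The equality $W_\gamma=W_\lambda$ now gives $m_2(\gamma)=m_2(\lambda)$. Both are partitions of $n$, so $\gamma=\lambda$.
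\end{proof}

The two families commute, by \cite{RSW} or by the next section. This completes the proof of Theorem~\ref{thm:intro}.

\section{Wreath products}\label{sec:wreath}

\subsection{Splitting by group idempotents}
The operator $E_{\{i\}}$ is the action of the central idempotent of the trivial character in the $i$th factor of $G^n$. So it commutes with every $E_B$. For $S\subseteq[n]$, define
\[
\ff_S:=\prod_{i\in S}E_{\{i\}}\prod_{i\notin S}\big(1-E_{\{i\}}\big).
\]
These are orthogonal idempotents that sum to $1$ and commute with every $\nu_\lambda^G$. On the image of $\ff_S$ we have
\begin{equation}\label{eq:sector}
E_B=E_{B\setminus S}\quad\text{for all }B,\qquad\text{and}\qquad E_{\{i\}}=0\quad\text{for }i\notin S .
\end{equation}

\subsection{Shuffling a subset of the cards}
Fix $S\subseteq[n]$. For $B\subseteq S$, let $U_B$ be the $\Q$-vector space with orthonormal basis the orderings of $B\cup([n]\setminus S)$. For $a\in S$, let $\partial_a$ delete the letter $a$, with $\partial_a=0$ on words not containing $a$. Its adjoint $\sh_a$ inserts $a$ in all possible ways. Write $\partial_C$ and $\sh_C$ for the products of these operators over $a\in C$, and define
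\[
H_j:=\sum_{C\subseteq S,\ |C|=j}\sh_C\,\partial_C\colon U_S\longrightarrow U_S .
\]
For $S=[n]$, the next lemma is due to \cite{RSW,DS,Laf}. Our proof uses the commutation relation of Dieker and Saliola \cite{DS}.

\begin{lemma}\label{lem:hooks}
The operators $H_j$ commute and have integer eigenvalues.
\end{lemma}

\begin{proof}
Let $f\in U_B$, and let $b\in S\setminus B$ and $a\in B$. Inspecting a single word shows that
\begin{equation}\label{eq:DS}
\partial_b\,\sh_bf\in\Q f\qquad\text{and}\qquad\partial_a\,\sh_bf=\sh_b\,\partial_af+(a\;b)f,
\end{equation}
where the transposition $(a\;b)$ acts on letters.

Let $U_B^\circ\subseteq U_B$ be the common kernel of the $\partial_a$. By adjointness, $U_B=U^\circ_B+\sum_{a\in B}\sh_aU_{B\setminus\{a\}}$. By induction, $U_S=\sum_{C\subseteq S}\sh_{S\setminus C}U_C^\circ$.

Fix $C$ and an irreducible $\Q\sym_C$-submodule $Y\subseteq U_C^\circ$. For $C'\subseteq S$ with $|C'|=|C|$, let $Y_{C'}$ be the image of $Y$ under any relabeling $C\to C'$. Put
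\[
Z_B:=\sum_{C'\subseteq B,\ |C'|=|C|}\sh_{B\setminus C'}Y_{C'} .
\]
These spaces are permuted by $\sym_S$, and $\sh_bZ_B\subseteq Z_{B\cup\{b\}}$. Induction on $|B|$, using \eqref{eq:DS}, shows that $\partial_aZ_B\subseteq Z_{B\setminus\{a\}}$. Hence each $H_j$ preserves $Z_S$.

The $\sym_S$-module $Z_S$ is a quotient of the module induced from $Y\otimes\mathbf 1$ on $\sym_C\times\sym_{S\setminus C}$. It is multiplicity-free by Pieri's rule, and its constituents are absolutely irreducible. As $H_j$ commutes with $\sym_S$, it acts on each constituent as a rational scalar. These constituents span $U_S$ as $C$ and $Y$ vary. So the $H_j$ are simultaneously diagonalizable over $\Q$, and their eigenvalues are integers because their entries are.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:wreath}
Let $G$ be a finite group. The operators $\nu_\lambda^G$ and $\nu_\gamma^G$ commute if and only if one of the following holds:
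\begin{enumerate}
\item $\lambda=\gamma$, or one of $\lambda,\gamma$ is $(n)$ or $(1^n)$;
\item $\lambda$ and $\gamma$ are both hooks;
\item $\lambda$ and $\gamma$ both have all parts at most $2$.
\end{enumerate}
If $\lambda$ is a hook, then $\nu_\lambda^G$ has integer eigenvalues.
\end{theorem}

\begin{proof}
On the image of $\ff_{[n]}$, equations \eqref{eq:nu}, \eqref{eq:nuG} and \eqref{eq:sector} identify $\nu_\lambda^G$ with $|G|^{\ell(\lambda)}\nu_\lambda$. So Theorem~\ref{thm:main} shows that the conditions are necessary.

For (1), note that $\nu^G_{(n)}=|G|\,(1\otimes E_{[n]})$ and that $E_{[n]}E_X=E_X=E_XE_{[n]}$. The operator $\nu^G_{(1^n)}$ is the all-ones matrix, which commutes with every symmetric matrix with constant row sums. For the other claims we fix $S$, put $O=[n]\setminus S$, and work on the image of $\ff_S$.

\medskip
\noindent\textbf{Hooks.} Let $\lambda=(n-j,1^j)$ with $j\le n-2$. A set partition $X$ of this type is determined by its set $C$ of singletons, and $\frac{n!}{(n-j)!}P_X=\sh_C\partial_C$. By \eqref{eq:sector}, $E_X=E_O$ if $C\subseteq S$, and $E_X=0$ otherwise. Hence $\nu_\lambda^G$ acts as $|G|^{j+1}H_j\otimes E_O$. Since $E_O$ is idempotent, Lemma~\ref{lem:hooks} gives both commutativity and integrality.

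\medskip
\noindent\textbf{Parts at most two.} Regard a set partition of type $\lambda=(2^j,1^{n-2j})$ as a matching with $j$ edges. For any matching $m$, let
\[
s_m=\prod_{\{a<b\}\in m}\operatorname{sign}(u_b-u_a),
\]
and let $\pi_m$ be the orthogonal projection onto $\R s_m$. The $s_m$ with $m\subseteq X$ form an orthonormal basis of $V_X$, so $P_X=\sum_{m\subseteq X}\pi_m$.

If $|m_1|\ne|m_2|$, then $s_{m_1}$ and $s_{m_2}$ are orthogonal. Indeed, some component of the multigraph $m_1\sqcup m_2$ has an odd number of edges, and negating the variables in that component changes the sign of $s_{m_1}s_{m_2}$.

By \eqref{eq:sector}, $E_X=0$ unless $X$ is the union of a perfect matching $X'$ of $O$ and a matching inside $S$. In that case $E_X=E_{X'}:=\prod_{B\in X'}E_B$. The number of matchings of a given size in $S$ that contain a matching $m''$ depends only on $|m''|$. So $\nu_\lambda^G$ acts as a linear combination of the operators
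\[
\Theta_r=\sum_{X'}\ \sum_{m'\subseteq X'}\ \sum_{\substack{m''\text{ inside }S\\|m''|=r}}\pi_{m'\cup m''}\otimes E_{X'},
\]
which do not depend on $j$. The variables indexed by $O$ are independent of those indexed by $S$, so the inner product of two functions $s_{m'\cup m''}$ factors over $O$ and $S$. The previous paragraph then gives $\Theta_r\Theta_{r'}=0$ for $r\ne r'$. This proves that the operators in (3) commute.
\end{proof}

\begin{remark}
If only the singleton piles of a hook are recolored, the factor $E_O$ disappears and the same proof applies. In particular, for $|G|=2$, the shuffle that removes a random card and reinserts it at a random position with a random orientation has eigenvalues in $\frac1{n^2}\mathbb Z$.
\end{remark}

\end{document}
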